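# Polynomial solutions of 1D Schrödinger problems outside the hypergeometric class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct three continuous families of Schrödinger equations with polynomial solutions at infinitely many energies. The first consists of confining potentials with spectrum $n^2$ and a complete system of bound states that are polynomial in theta-function data. The second consists of smooth potentials on the line with an explicit transmission coefficient. The third is of Heun type, with polynomials in one variable. Apart from countably many parameter values, none of these potentials can be obtained from the hypergeometric equation by changes of variables and Darboux transformations.

## 1. Introduction

Krylov and Robnik [1] generate solvable potentials from polynomials of hypergeometric type. Their exactly solvable potentials, like those of Natanzon [2] and Milson [3], are Liouville transforms of

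$$A(v)^2F''=\big(Q_0(v)-E\,Q_1(v)\big)F,\qquad \deg A,\ \deg Q_0,\ \deg Q_1\le 2. \tag{1}$$

Explicitly, $U=Q_0/Q_1-\frac12\{v,x\}$ with $(dv/dx)^2=A^2/Q_1$. With coefficients of higher degree, [1] finds only finitely many polynomial levels, as in quasi-exact solvability [4]. It ends by suggesting that its scheme contains every problem with polynomial bound states.

The main later extension is the theory of exceptional orthogonal polynomials. By [5], all of these come from the classical ones by Darboux transformations. We therefore compare our results with the following class. Put $H_V=-d^2/dx^2+V$. A potential $V$ belongs to the *hypergeometric class* $\mathcal H$ if, on some complex domain,

$$L\,H_U=H_V\,L \tag{2}$$

for some $U$ arising from (1) and some nonzero differential operator $L$ with meromorphic coefficients. This allows any finite number of Darboux steps, with arbitrary seeds.

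We prove four statements.

**(I)** For each $h>0$ there is an explicit real potential on $(0,\pi)$ with spectrum $E_n=n^2$, $n\ge1$. Its bound states are complete and have the form $\rho^{1/4}K^nG_{n-1}$. Here $\rho$ and $K$ are fixed functions, and $G_{n-1}$ is an explicit polynomial in four fixed functions.

**(II)** For each $0<r<1$ there is an exponentially decaying potential on the line with solutions of the same form. Its transmission coefficient is a ratio of Gamma functions, and each pole corresponds to a polynomial solution.

**(III)** These potentials are not in $\mathcal H$ if $e^{\pi h}$, respectively $e^{\pi ir}$, is transcendental. An example is $h=1$. In (II) the same holds for rational $r$ with denominator at least 5.

**(IV)** For each irrational $\beta$ there is a potential of Heun type, not in $\mathcal H$, with solutions given by one-variable polynomials of every degree $\not\equiv2\pmod 3$.

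The integrals of Section 2 are Riemann–Wirtinger integrals. Their differential equations are due to Mano and Watanabe [6] and to Ghazouani and Pirio [7], who also studied them on modular curves. Equation (3) is in substance theirs, and we rederive it in the form we need. Up to normalization, $G_{n-1}$ is the elliptic genus of $\mathbb{CP}^{n-1}$ [8]. Section 5 uses a known quartic covering [9] and the algebraic form of the Euler symmetry of Heun's equation [10]. Reiter [11] earlier applied Euler transforms to hypergeometric pull-backs. Our contribution is (I)–(IV). Other mechanisms that lead out of $\mathcal H$ give finite-gap potentials and potentials defined by Painlevé transcendents [12].

Section 2 constructs the polynomial solutions and Section 3 derives (I) and (II). Sections 4 and 5 prove (III) and (IV).

## 2. A construction of polynomial solutions

Let $\theta(z)=\theta_1(z|\tau)$, with zeros at $\mathbb Z+\tau\mathbb Z$. Put $q=e^{2\pi i\tau}$ and $D=2\pi i\,\partial_\tau$. Primes denote $z$-derivatives. Then $D\theta=\theta''/2$ and $\theta'/\theta=\zeta(z)-\eta z$, where $\zeta$ is the Weierstrass function and $\eta=2\zeta(1/2)$.

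Fix $(r,s)\in\mathbb C^2\setminus\mathbb Z^2$, put $p=r+s\tau$, and define

$$\Theta(z)=e^{\pi is^2\tau+2\pi isz}\,\theta(z+p),\qquad f=\frac{\Theta}{\theta},\qquad K=\frac{\Theta(0)}{\theta'(0)},\qquad Z=\frac{\Theta'(0)}{\Theta(0)}.$$

We show that contour integrals of $f^k$ solve

$$\psi_{\tau\tau}=k^2\,w\,\psi,\qquad w=K_{\tau\tau}/K. \tag{3}$$

Put $u=\log f$, $y=u'$ and $S=\Theta'/\Theta+\theta'/\theta$. Since $\Theta$ obeys the same heat equation as $\theta$,

$$Du=\tfrac12(y'+yS). \tag{4}$$

We have $y-Z=\zeta(z+p)-\zeta(z)-\zeta(p)$. By the addition theorem, its square is $\wp(z+p)+\wp(z)+\wp(p)$. Hence

$$S'=-y^2+2Zy-2\alpha,\qquad \alpha=\eta+\tfrac12\big(Z^2-\wp(p)\big). \tag{5}$$

The function $y$ is elliptic of order two with simple poles, and $y-Z=-1/z+O(z)$. Therefore

$$y'^2=y^4-4Zy^3+c_2y^2+c_3y+c_4 \tag{6}$$

for some $c_j(\tau)$.

Write $\langle F\rangle=\int f^kF\,dz$ and $m_j=\langle y^j\rangle$. We use three contours:

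- (a) a small circle around $0$, for integer $k$;
- (b) a horizontal segment of length 1 along which $f^k$ returns to its initial value;
- (c) the segment $[0,1]$, if $f$ has no zero on it and $k<-4$.

On each of them we can integrate by parts without boundary terms: $\langle F'\rangle=-k\langle yF\rangle$ for $F=1,\ y,\ S,\ yy'+y^2S$. Together with (4)–(6), this gives

$$Dm_0=\tfrac k2\langle y'+yS\rangle=-\tfrac{k^2}{2}m_2-\tfrac12\langle S'\rangle=\alpha m_0-Zm_1+\tfrac{1-k^2}{2}\,m_2,$$

$$\begin{aligned}Dm_2&=\big\langle \tfrac k2y^2(y'+yS)+y(y''+y'S+yS')\big\rangle\\&=\tfrac12\langle yy''-y'^2+y^2S'\rangle=-\alpha m_2-\tfrac14c_3m_1-\tfrac12c_4m_0 .\end{aligned}$$

For $k\ne0$ the choice $F=1$ shows that $m_1=0$. Eliminating $m_2$, we get

$$D^2m_0=\big(D\alpha+\alpha^2+\tfrac14(k^2-1)c_4\big)\,m_0. \tag{7}$$

For $k=0$, the value of $m_1$ on (b) is independent of $\tau$, so it can be cancelled by adding a constant multiple of (a). Then (7) holds with $m_0=1$, which gives $D\alpha+\alpha^2=c_4/4$. Thus $D^2m_0=\frac14k^2c_4m_0$ for every $k$. For $k=1$, contour (a) gives $m_0=2\pi iK$. This proves (3), with $w=-c_4/(16\pi^2)$.

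If $z_0(\tau)$ is a simple zero of $y$, then $c_4=y'(z_0)^2$, and (4) yields

$$w=\Big(\frac{d}{d\tau}\,u(z_0)\Big)^2\ne0. \tag{8}$$

So a critical value of $\log f$ is the Liouville coordinate of (3).

For $k=n\ge1$, contour (a) gives the solutions

$$\psi_n=\operatorname*{Res}_{z=0}f^n=K^nG_{n-1},\qquad G_{n-1}=[z^{n-1}]\,\big(zf/K\big)^n. \tag{9}$$

Here $\log(zf/K)=Zz-\frac12\wp(p)z^2-\frac16\wp'(p)z^3-\cdots$, and all further coefficients are polynomials in $\wp(p),\wp'(p),g_2$. Hence $G_{n-1}$ is a universal polynomial in $Z,\wp(p),\wp'(p),g_2$:

$$G_0=1,\quad G_1=2Z,\quad G_2=\tfrac32(3Z^2-\wp),\quad G_3=\tfrac23(16Z^3-12Z\wp-\wp').$$

For $s=0$, the product formula for $\theta$ gives the power series

$$K=\frac{\sin\pi r}{\pi}\big(1+4q\sin^2\pi r+\cdots\big),\quad w=-16\pi^2q\sin^2\pi r+\cdots,\quad \psi_n=\frac{\sin\pi nr}{\pi}+O(q). \tag{10}$$

The last constant is the residue of $(\sin\pi(z+r)/\sin\pi z)^n$, found by integrating around a period strip.

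## 3. Transformation to the Schrödinger equation

Put $\tau=it$. Suppose that $w=\pm\rho$, where $\rho=(dx/dt)^2>0$. Then $\Psi=\rho^{1/4}\psi$ turns (3) into

$$-\Psi_{xx}+V\Psi=E\Psi,\qquad V=\rho^{-1/4}\,(\rho^{1/4})_{xx},\qquad E=\pm k^2. \tag{11}$$

Both signs occur.

### The confining case

Take $s=0$, $r=ih$ and $t>h>0$. On the line $z=\xi+i(t-h)/2$, with $\xi$ real,

$$f=e^{\pi h}e^{i\chi},\qquad \chi(\xi,t)=2\arg\theta_4(\xi+ih/2\,|\,it).$$

Since $\theta_4$ has no zeros for $|\operatorname{Im}z|<t/2$, the function $\chi$ is periodic and odd in $\xi$. It is not constant. Its maximum and minimum account for both zeros of $y$, which are therefore simple. By (8), equation (11) holds with $E=k^2$ and

$$x(t)=\max_\xi\chi(\xi,t),\qquad \rho=-\frac{K_{tt}}{K},\qquad K=\frac{\theta_1(ih|it)}{\theta_1'(0|it)}. \tag{12}$$

As $t\to\infty$, $\chi\to0$. As $t\to h$, the product formula for $\theta_4$ gives, uniformly in $\xi$,

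$$\chi=2\arg\big(1-e^{-\pi(t-h)}e^{-2\pi i\xi}\big)+o(1), \tag{13}$$

because the remaining factors become complex conjugate in pairs. Hence $x\to\pi$, and $x$ maps $(h,\infty)$ bijectively onto $(0,\pi)$.

We next examine the ends. By (10), $q$ is analytic in $x^2$ near $x=0$, and $\rho^{1/4}=\sqrt{\pi x}\,(1+O(x^2))$. Near $t=h$, put $\varepsilon=-i(t-h)$. Quasi-periodicity gives

$$f=-e^{2\pi h-\pi t-2\pi iz}\,\frac{\theta(z+\varepsilon)}{\theta(z)}. \tag{14}$$

So $K$ is a constant times $e^{-\pi t}(t-h)(1+O(\varepsilon^2))$, and $\rho=2\pi/(t-h)+O(1)$. Thus $t$ is analytic in $(\pi-x)^2$. It follows that

$$V=-\frac1{16\sin^2(x/2)}+\frac3{16\cos^2(x/2)}+\text{a bounded function}.$$

We take the Friedrichs realization of $H_V$, which excludes the behaviour $\sqrt x\log x$ at $0$. It is a bounded perturbation of a Pöschl–Teller operator. Its spectrum is therefore discrete and its eigenfunctions are complete.

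At every energy, contour (b) gives the solution that is admissible at $x=0$:

$$\Psi_k=\rho^{1/4}\varphi_k,\qquad \varphi_k(t)=\int_0^1\cos\big(k\chi(\xi,t)\big)\,d\xi,\qquad \varphi_k(\infty)=1. \tag{15}$$

By (13), $\chi\to\pi-2\pi\xi$ boundedly on $0<\xi<1$ as $t\to h$. Hence

$$\varphi_k(h)=\frac{\sin\pi k}{\pi k}. \tag{16}$$

The exponents of (3) at $t=h$ are $0$ and $1$, and $\rho^{1/4}$ grows like $(\pi-x)^{-1/2}$. So $\Psi_k$ is square integrable exactly when (16) vanishes. The spectrum is therefore $\{n^2:n\ge1\}$. A solution bounded as $t\to\infty$ is unique up to a factor, so (9) and (10) give

$$\Psi_n=\frac{\pi}{i\sinh\pi nh}\;\rho^{1/4}K^nG_{n-1}. \tag{17}$$

This proves (I).

The norms are explicit as well. From (14), $\psi_n=(-1)^nne^{\pi nh}\varepsilon+O(\varepsilon^2)$. Green's formula and (16) then give

$$\int_0^\pi\Psi_n^2\,dx=-\partial_t\varphi\;\partial_E\varphi\,\Big|_{t=h,\ E=n^2}=\frac{\pi}{n\,(1-e^{-2\pi nh})}. \tag{18}$$

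Since $\Psi_n\sim\sqrt{\pi x}$ for every $h$, different values of $h$ give different potentials.

### The scattering case

Take $s=1/2$, $0<r<1$ and $t>0$. Up to a constant factor, $1/f$ equals

$$g(z)=\theta_1(z|it)/\theta_4(z+r|it).$$

This function is positive on $(0,1)$ and vanishes at the ends. Let $z_0$ be its maximum point. Since $y(-p-z)=y(z)$, the second zero of $y$ is $-p-z_0$, which is not congruent to a real point. Both zeros are thus simple. By (8), equation (11) holds with

$$E=-k^2,\qquad x(t)=-\log\max g,\qquad \rho=K_{tt}/K.$$

Up to constant factors, $K\sim e^{\pi t/4}$ as $t\to\infty$, and $K\sim t\,e^{\pi r(1-r)/t}$ as $t\to0$ by Jacobi's imaginary transformation. The relative errors and their derivatives are exponentially small in $t$ and $1/t$ respectively. Hence $\sqrt\rho\to\pi/4$ at one end and $\sqrt\rho\sim\pi r(1-r)/t^2$ at the other. So $x$ runs over $\mathbb R$ and $V$ decays exponentially.

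For $k>4$, contour (c) with exponent $-k$ gives the solution $\Psi=\rho^{1/4}\int_0^1g^kdz$. As $t\to\infty$, we have $g\sim2e^{-\pi t/4}\sin\pi z$, and so

$$\Psi\sim\frac{\Gamma(\frac{1+k}2)}{2\,\Gamma(1+\frac k2)}\,e^{-kx}\qquad(x\to+\infty).$$

For the other end we use two consequences of the imaginary transformation:

$$\sqrt t\,\theta_4(z|it)=\sum_{m\in\mathbb Z} e^{-\pi(z-m-1/2)^2/t},\qquad \sqrt t\,\theta_1(z|it)\le e^{-\pi(z-1/2)^2/t}\quad(0\le z\le1).$$

The inequality is asymptotically an equality inside $(0,1)$ as $t\to0$. Put $z=1-r+t\xi/(2\pi)$ and keep the terms $m=0,1$. Then

$$g\le e^{\pi r(1-r)/t}\,\frac{e^{r\xi}}{1+e^\xi},$$

with asymptotic equality locally uniformly in $\xi$. The maximum of the last fraction is $c=r^r(1-r)^{1-r}$. Dominated convergence gives

$$\Psi\sim\frac{\sqrt{\pi r(1-r)}}{2\pi}\,B\big(rk,(1-r)k\big)\,c^{-k}e^{-kx}\qquad(x\to-\infty).$$

The ratio of the two coefficients, continued analytically in $k$, is the transmission coefficient:

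$$T=\sqrt{\frac{\pi}{r(1-r)}}\;\frac{c^k\,\Gamma(k)\,\Gamma(\frac{1+k}2)}{\Gamma(rk)\,\Gamma((1-r)k)\,\Gamma(1+\frac k2)}. \tag{19}$$

At energy $\kappa^2>0$ we have $k=-i\kappa$, and

$$|T|^2=\frac{\sinh(\pi r\kappa)\,\sinh(\pi(1-r)\kappa)}{\cosh^2(\pi\kappa/2)}.$$

The poles of (19) are the points $k=-n$ with $n$ odd and $nr\notin\mathbb Z$. For odd $n$ the solution (9) is nonzero, since its leading term as $t\to\infty$ is proportional to $\operatorname{Res}_{z=0}\sin^{-n}\pi z>0$. This proves (II).

For these potentials it also answers a question of [1] on the meaning of non-normalizable polynomial solutions: they account for all poles of $T$.

## 4. Comparison with the hypergeometric class

### Algebraic potentials

Consider an equation on an algebraic curve $C$. Call it a *pull-back* if its general solution is $B_1F(v)+B_2F'(v)$, where $F$ is the general solution of an equation (1), the functions $B_1,B_2,v$ are algebraic on $C$, and $v$ is not constant.

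Suppose a Fuchsian equation is a pull-back. Then (1) is Fuchsian too, so it is a Riemann equation, with exponent differences $\lambda,\mu,\nu$. The two equations are gauge equivalent on a common finite covering. This has two consequences.

- (P1) Their projective monodromy groups have conjugate subgroups of finite index.
- (P2) At each point of the covering, suitable positive powers of the two local projective monodromies are conjugate. In particular, nonzero integer multiples of the two exponent differences agree modulo $\mathbb Z$.

**Lemma.** *Let $V$ be the Liouville transform of an equation on $C$ in which $E$ multiplies a meromorphic quadratic differential. Suppose that some branch of $V$ behaves like $\gamma(x-x_0)^{-2}$ with $\gamma<0$. If $V\in\mathcal H$, then the equation is a pull-back for all but finitely many $E$.*

*Proof.* Let $\mathcal K_1$ be the function field of $C$ with the square root of the quadratic differential adjoined. Let $\mathcal K_2=\mathbb C(v,dv/dx)$. Both are differential fields for $d/dx$, of transcendence degree one.

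The leading coefficient of $L$ in (2) is constant. The other coefficients obey a triangular linear differential system over $\mathcal K_1\mathcal K_2$. The monic solution of least order is unique, because the difference of two would have lower order. It is therefore fixed by the differential Galois group, and its coefficients lie in $\mathcal K_1\mathcal K_2$.

Suppose that $\mathcal K_1\mathcal K_2$ has transcendence degree two. Then (2) is an identity on the product of the two curves. It remains true when the singular branch of $V$ is paired with a generic translate of $U$, which we take holomorphic at $x_0$. The space $\ker L$ is finite dimensional and invariant under $H_U$, so its elements are holomorphic at $x_0$. If $W$ is their Wronskian, then $V=U-2(\log W)_{xx}$. This forces $\gamma\ge0$, a contradiction.

So $v$ and the coefficients of $L$ are algebraic on $C$. Finally, $L$ is a bijection between the two solution spaces unless $E$ is an eigenvalue of $H_U$ on $\ker L$. ∎

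### Rational characteristics

*If $(r,s)\in\mathbb Q^2$ has order $N\ge5$ modulo $\mathbb Z^2$, then $V\notin\mathcal H$.*

Let $\gamma\in SL_2(\mathbb Z)$ have automorphy factor $J$. The transformation law for theta functions reads

$$f_{r,s}(z/J\,|\,\gamma\tau)=\epsilon\, f_{r',s'}(z|\tau),\qquad r'+s'\tau=(r+s\,\gamma\tau)J, \tag{20}$$

with $\epsilon$ constant. We may thus assume that $s=0$ and that $r$ has denominator $N$. For $\gamma\in\Gamma_1(N)$, the right side of (20) is a constant multiple of $f$. So (3), with $\psi$ of weight $-1$, descends to a Fuchsian equation on $X_1(N)$.

Its singular points are the cusps. At each cusp $K$ starts with a rational power of the local parameter, so the exponent difference lies in $\mathbb Qk$. At $i\infty$, (10) shows that both exponents vanish. The local monodromy there is parabolic, and $V\sim-1/(4x^2)$.

We now find the monodromy for a positive integer $k=n$.

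- If $N\nmid n$, then $\psi_n\neq0$ by (10). By (20) it spans an invariant line, so the monodromy is solvable.
- If $N\mid n$, then $f^ndz$ is an elliptic differential with one pole, and so has no residue. By (20), its two periods transform projectively by the standard representation of $\Gamma_1(N)$, which is irreducible. The horizontal period solves (3) and tends to $e^{\pm\pi inr}\ne0$ as $q\to0$. So the periods form a basis of solutions, and the monodromy is not virtually solvable.

Assume that $V\in\mathcal H$. Take a countable algebraically closed field of definition of the curve and the equation. By the Lemma, (3) is a pull-back for some $k$ transcendental over this field. By (P2), $\lambda,\mu,\nu\in\mathbb Q+\mathbb Qk$. The parabolic point forces one of them, say $\lambda$, to be an integer.

The data of this pull-back are defined over a finitely generated algebra containing $k$. After inverting finitely many elements, every specialization of the algebra again gives a pull-back. By Chevalley's theorem, $k$ can be specialized to all but finitely many integers $n$. The affine expressions $\mu(k),\nu(k)$ are preserved.

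A virtually solvable subgroup of $PSL_2(\mathbb C)$ that contains a parabolic element has a fixed point. By (P1), the specialized Riemann equation is therefore reducible exactly when $N\nmid n$. By the classical criterion, it is reducible exactly when one of the numbers $\lambda+\mu(n)\pm\nu(n)$ is an odd integer. Each sign defines a residue class or the empty set. By periodicity, $\mathbb Z\setminus N\mathbb Z$ is then a union of at most two residue classes.

This is impossible for $N\ge5$. A class that avoids $0$ cannot contain both $j$ and $2j$. So $1$ and $4$ lie in one class, which must be $1+3\mathbb Z$. The other class contains $2$ and $3$, and hence $0$. This proves the claim.

### Transcendental characteristics

We use two theorems of Seidenberg [13]. Consider a finite system of algebraic differential equations and inequations over $\mathbb Q$ that involves a given function $V$.

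- Its solvability in some differential field containing $V$ is equivalent to a finite Boolean combination of conditions $P(V,V_x,\dots)=0$, where each $P$ has rational coefficients.
- If $V$ is meromorphic and the system is solvable in this sense, it has a meromorphic solution on a smaller domain.

For a fixed order of $L$, membership in $\mathcal H$ is such a system. Its unknowns are $v$, the constants in (1), and the coefficients of $L$.

Let $s\in\{0,\frac12\}$ and $\sigma=e^{\pi ir}\neq\pm1$. By the product formula and (10), $V$ and its $x$-derivatives are Laurent series in $q^{1/2}$ with coefficients in $\mathbb Q(i)[\sigma^{\pm1},(\sigma^2-1)^{-1}]$. Each condition $P=0$ therefore holds either for all $\sigma$ or only for finitely many algebraic $\sigma$.

Suppose that $V\in\mathcal H$ for one transcendental $\sigma$. Then $V\in\mathcal H$ for all but finitely many $\sigma$, including roots of unity of large order. This contradicts the previous subsection, and (III) follows.

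## 5. A family with cubic polynomial coefficients

We now turn to equations with a cubic leading coefficient, the setting of Section 4 of [1]. Put

$$\Delta=z(z-1)(z+8),\qquad M=(5a+2b)\,z(z+4)-8(2a-b),$$

$$e_1=1-3a,\qquad e_2=1-2a-2b,\qquad e_3=1-2a+b.$$

Consider the Heun operator $\mathcal L=\Delta\partial_z^2+(\Delta'-M)\partial_z+e_1e_2(z+2)$. It acts on monomials by

$$\mathcal Lz^j=(j+e_1)(j+e_2)z^{j+1}+d_jz^j-8j(j-1+e_3)z^{j-1}, \tag{21}$$

where $d_j=7j(j+1)-4(5a+2b)j+2e_1e_2$.

Let $a=n/3$, where $n\ge1$ and $3\nmid n$. Then $\mathcal L$ preserves the polynomials of degree less than $n$. We claim that its determinant on this space vanishes for every $b$.

To prove this, consider

$$Y=(1-z)^{-e_2/4}\,{}_2F_1\big(\tfrac{e_2}4,\tfrac{e_2}4+b;\,1-a;\,\phi\big),$$

$$\phi=\frac{z^3(z+8)}{64(z-1)}=1+\frac{(z^2+4z-8)^2}{64(z-1)}.$$

The map $\phi$ is branched only over $0,1,\infty$. The Gauss equation has exponents $0,\frac12$ at $1$, so the two points over $1$ are regular. Hence $Y$ solves a Heun equation. Its exponents are $(0,3a)$, $(0,b)$, $(0,a)$ at $z=0,1,-8$, and $(e_2,e_3)$ at infinity. The expansion $Y=1+e_2z/4+\cdots$ fixes the accessory parameter, and the operator is

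$$\tilde{\mathcal L}=\Delta\partial_z^2+\Delta\Big(\frac{1-3a}{z}+\frac{1-b}{z-1}+\frac{1-a}{z+8}\Big)\partial_z+e_2e_3z+2e_1e_2 .$$

It acts on monomials by (21) with the same $d_j$, but with $e_1$ and $e_3$ interchanged in the other two terms.

Since $e_1=1-n$, the image $\tilde{\mathcal L}z^n$ contains no $z^{n-1}$. So the first $n$ Taylor coefficients of $Y$ form a nonzero null vector of the leading $n\times n$ block of $\tilde{\mathcal L}$. A tridiagonal determinant depends only on the diagonal and on the products of opposite off-diagonal entries. These are the same for $\mathcal L$ and $\tilde{\mathcal L}$, which proves the claim.

Thus $\mathcal LP_{n-1}=0$ for a nonzero polynomial $P_{n-1}$. For irrational $b$, (21) shows that its degree is exactly $n-1$.

The residues of $M/\Delta$ at $0,1,-8$ are $2a-b$, $a+2b$ and $2a+b$. Put

$$F=z^{-(2a-b)/2}(1-z)^{-(a+2b)/2}(z+8)^{-(2a+b)/2}\,P .$$

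Then $\mathcal LP=0$ becomes

$$(\Delta F')'+(z+2)F=\Big(\frac{M^2}{4\Delta}-6a(a+b)(z+2)\Big)F.$$

The terms linear in $a$ and $b$ have cancelled. Setting $a=k/3$ and $b=\beta k/3$ therefore gives an equation linear in $k^2$:

$$(\Delta F')'+(z+2)F=k^2\frac{R}{36\Delta}\,F, \tag{22}$$

$$R=\big((5+2\beta)z(z+4)-8(2-\beta)\big)^2-24(1+\beta)(z+2)\Delta .$$

For $-\frac12<\beta<2$ we have $R>0$ on $[0,1]$. With $dx/dz=\sqrt R/(6|\Delta|)$ and $\Psi=R^{1/4}F$, equation (22) becomes a Schrödinger equation on the whole line, with $E=-k^2$ and

$$V=R^{-1/4}(R^{1/4})_{xx}-\frac{36(z+2)\Delta}{R}. \tag{23}$$

For other $\beta$ the same formulas hold locally. This one potential has a polynomial solution at every $E=-n^2$ with $3\nmid n$. For example, $P_0=1$ and $P_1=(1+4\beta)z+4(2\beta-1)$.

Now let $\beta$ be irrational. The polynomial $R$ has degree four and does not vanish at $0,1,-8$. At a zero of $R$ of order $j$ we have $V\sim\delta(\delta-1)(x-x_0)^{-2}$, where $\delta=j/(2j+4)$. The coefficient is negative, so the Lemma applies.

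For all but countably many $k$, the numbers $1,a,b$ are linearly independent over $\mathbb Q$. The four exponent differences of (22) are $2a\pm b$ and $a\pm2b$. They are then irrational, and no two have nonzero integer multiples that agree modulo $\mathbb Z$. In a pull-back, (P2) would force the four singular points to correspond to four distinct singular points of a Riemann equation, which has only three. Hence $V\notin\mathcal H$, and (IV) is proved.

## 6. Discussion

Polynomial solvability does not force hypergeometric form, even up to Darboux transformations. The potentials (11)–(12) have explicit spectra, wave functions and norms. They form an isospectral family in which, by (18), every norming constant varies. Equation (22) shows that a cubic leading coefficient can support infinitely many polynomial levels of a single non-hypergeometric potential.

The results have limits. The bound states (17) are polynomial in four functions, whereas the one-variable solutions of (23) are not normalizable. The proof of (III) leaves open the countably many cases in which $e^{\pi ir}$ is algebraic but not a root of unity. We do not claim that these families exhaust the polynomially solvable problems outside $\mathcal H$.

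## References

[1] G. Krylov and M. Robnik, J. Phys. A **33** (2000) 1233.

[2] G. A. Natanzon, Theor. Math. Phys. **38** (1979) 146.

[3] R. Milson, Int. J. Theor. Phys. **37** (1998) 1735; solv-int/9706007.

[4] A. V. Turbiner, Commun. Math. Phys. **118** (1988) 467.

[5] M. Á. García-Ferrero, D. Gómez-Ullate and R. Milson, J. Math. Anal. Appl. **472** (2019) 584; arXiv:1603.04358.

[6] T. Mano, Int. Math. Res. Not. (2008) rnn110; T. Mano and H. Watanabe, Proc. Amer. Math. Soc. **140** (2012) 3867.

[7] S. Ghazouani and L. Pirio, *Moduli spaces of flat tori and elliptic hypergeometric functions*, arXiv:1605.02356.

[8] I. M. Krichever, Math. Notes **47** (1990) 132; F. Hirzebruch, T. Berger and R. Jung, *Manifolds and Modular Forms* (Vieweg, 1992).

[9] H. Movasati and S. Reiter, *Heun equations coming from geometry*, arXiv:0902.0760; R. Vidunas and G. Filipuk, Funkcial. Ekvac. **56** (2013) 271.

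[10] A. Ya. Kazakov and S. Yu. Slavyanov, Theor. Math. Phys. **107** (1996) 733.

[11] S. Reiter, *Halphen's transform and middle convolution*, preprint (2009).

[12] A. P. Veselov and A. B. Shabat, Funct. Anal. Appl. **27** (1993) 81.

[13] A. Seidenberg, Univ. California Publ. Math. **3** (1956) 31; Proc. Amer. Math. Soc. **9** (1958) 159 and **23** (1969) 689.
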